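\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Res}{\operatorname{Res}}

\title{Elliptic integrals as arc lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Legendre's problem asks for a plane algebraic curve whose arc length is the elliptic integral of the first kind with a prescribed modulus $k$. Serret and Liouville found such curves for every rational $k^2$ between $0$ and $1$. We show that there is none, of any degree or genus, if $k$ is transcendental. The obstruction is a sum of residues attached to a derivation of the field of constants. It also excludes all integrals of the first kind on a very general curve, and certain sums of three logarithms. An application to algebraic floating bodies is given.
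\end{abstract}

\maketitle

\section{Introduction and summary}

The arc length of a plane algebraic curve is an abelian integral. For an ellipse it is an elliptic integral of the second kind, and every modulus $0<k<1$ occurs. The integral of the first kind
\[ F(\varphi,k)=\int_0^\varphi\frac{\dd\varphi}{\sqrt{1-k^2\sin^2\varphi}} \]
is simpler, because its addition law has no algebraic term. On a curve with arc length $F$, arcs can be added and divided algebraically, as on a circle. For $k^2=1/2$ the lemniscate is such a curve. Legendre \cite{Le} looked for one with an arbitrary modulus, and obtained curves whose arc length is $F$ plus an algebraic function. This leaves \emph{Legendre's problem}:

\smallskip
\emph{Is there, for every modulus $k$, a plane algebraic curve whose arc length is exactly $F(\varphi,k)$, where $\sin\varphi$ is an algebraic function on the curve?}
\smallskip

W.~Roberts \cite{Rob} found curves of this kind on the sphere. In the plane, Serret \cite{Serret} constructed infinitely many in 1845. His first family has $k^2=n/(n+1)$ for a positive integer $n$, and Liouville observed that $n$ may be any positive rational number. Thus the problem has a solution for a dense set of moduli. Accounts of this work can be found in \cite{Mo,PS,Tam}.

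More recently, Langer and Singer \cite{LS} and Shapiro and Tahar \cite{ST} have studied the square of the line element as a quadratic differential. In \cite{ST} the question which quadratic differentials arise \emph{on a given Riemann surface} is reduced to finitely many period conditions. Legendre's problem allows any algebraic substitution, hence any ramified covering of the surface, and so it cannot be decided by a finite check of that kind. As far as we know, no modulus had been excluded.

\medskip
We prove that the answer to Legendre's problem is negative: \emph{the modulus has to be an algebraic number}. In isotropic coordinates the line element satisfies $\dd s^2=\dd z\,\dd w$. Take a derivation of the field of constants and extend it to a derivation $D$ of the function field of the curve. The proof consists in applying the residue theorem to the $1$-form $D(z)\,\dd w$. All local terms which depend on the unknown curve vanish, and what remains is the derivative of the modulus. Differentiating the constants of a function field is an old device, see Manin \cite{Ma}, Ax \cite{Ax} and Rosenlicht \cite{Ros}. The new point is the vanishing of the local terms.

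\medskip
\noindent\emph{Example}: $F(\varphi,1/3)$ is the arc length of a real algebraic curve, whereas $F(\varphi,1/\pi)$ is not the arc length of any plane algebraic curve, real or complex.

\medskip
Section~2 contains the main statements (Theorems \ref{main}, \ref{moduli} and \ref{poles}) and derives them from a residue formula, proved in Section~3, and two auxiliary results, proved in Section~4. Section~5 recalls classical constructions which show what cannot be improved. Sums of logarithms are treated in Section~6, and Ulam's floating bodies in Section~7.

\section{Main results and arguments}

Throughout, the base field $C$ is algebraically closed and contains $\QQ$. Curves denoted by $X$ or $Y$ are smooth, projective and irreducible over $C$. A \emph{quadratic differential} on $X$ is an expression $q=f\,\dd x^2$ with $f,x\in C(X)$.

We call $q\neq0$ an \emph{arc length} if there are a finite morphism $\phi\colon Y\to X$ and $x_1,x_2\in C(Y)$ with $\phi^*q=\dd x_1^2+\dd x_2^2$. With $z=x_1+ix_2$ and $w=x_1-ix_2$ this reads
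\[ \phi^*q=\dd z\,\dd w,\qquad z,w\in C(Y). \]
An integral $\int\omega$ is called an arc length if $\omega^2$ is one. The property is not affected by multiplying $q$ by an element of $C^*$, or by replacing $q$ by a pull back.

For $F(\varphi,k)$, put $x=\sin^2\varphi$ and $\lambda=k^{-2}$. Then $\dd F^2=\frac{\lambda}{4}\,q_\lambda$, where
\[ q_\lambda=\frac{\dd x^2}{x(x-1)(x-\lambda)}. \]
Suppose that Legendre's problem has a solution, if only on a small arc and up to a constant factor. The two coordinates and $\sin\varphi$ then generate a finite extension of $\CC(x)$, and so $q_\lambda$ is an arc length in the above sense. The answer to the problem is therefore contained in:

\begin{theorem}\label{main}
Let $k\in C$ with $k^2\neq0,1$. If $F(\varphi,k)$ is an arc length, then $k$ is algebraic over $\QQ$. Equivalently, if the integral of a non-zero regular $1$-form on an elliptic curve $E$ is an arc length, then $j(E)\in\Qbar$.
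\end{theorem}

\begin{remark}
Let $\mathcal L$ be the set of $k^2\in(0,1)$ for which Legendre's problem has a solution. Together with the result of Serret and Liouville (see \S\ref{serret}) we obtain $\QQ\cap(0,1)\subseteq\mathcal L\subseteq\Qbar$. We do not know whether every algebraic number in $(0,1)$ belongs to $\mathcal L$. Our method gives no information on this, since all derivations vanish on $\Qbar$.
\end{remark}

Theorem \ref{main} is the first case of a statement about all curves. Let $X$ have genus $g$ and let $S$ be an ordered set of $n$ points of $X$, with $2g-2+n>0$. Write $Q(X,S)$ for the space of quadratic differentials on $X$ whose poles are simple and lie in $S$. It has dimension $3g-3+n$. Let $m(X,S)$ be the transcendence degree over $\QQ$ of the point defined by $(X,S)$ in the moduli space $M_{g,n}$. Thus $m(X,S)=0$ precisely if $(X,S)$ can be defined over $\Qbar$.

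\begin{theorem}\label{moduli}
The arc lengths in $Q(X,S)$ are contained in a linear subspace of codimension $m(X,S)$.
\end{theorem}

A very general complex curve of genus $g\geq2$ has $m(X,\emptyset)=3g-3$. Hence \emph{none} of its integrals of the first kind is an arc length. For poles of arbitrary order we have the following result.

\begin{theorem}\label{poles}
Let $(X,S)$ be defined over an algebraically closed subfield $C_0$ of $C$, and suppose that $m(X,S)>0$. Let $q_1,\dots,q_N$ be linearly independent quadratic differentials, defined over $C_0$, whose span contains $Q(X,S)$. If $u_1,\dots,u_N\in C$ are algebraically independent over $C_0$, then $u_1q_1+\dots+u_Nq_N$ is not an arc length.
\end{theorem}

For $C=\CC$ one may take $C_0$ countable. So if $(X,S)$ is not defined over $\Qbar$ and $\Delta\geq S$ is any divisor, then a very general quadratic differential with poles bounded by $\Delta$ is not an arc length.

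\medskip
\noindent\emph{Attaching a sum of residues to a derivation.}
Let $\delta$ be a derivation of the field $C$ and let $D$ be an extension of $\delta$ to $C(X)$. We recall that in characteristic zero a derivation extends to every field extension, and uniquely so to an algebraic one. Choose a local parameter $t_p\in C(X)$ at every point $p\in X(C)$, and put
\begin{equation}\label{defI}
I_\delta(q)=\sum_{p}\Res_p\Bigl(D(t_p)\,\frac{q}{\dd t_p}\Bigr)\in C .
\end{equation}
By Lemma \ref{basic} the sum is finite, and it is independent of all choices if $q$ has at most simple poles. The central fact, which is part (1) of Theorem \ref{residue}, is:

\smallskip
\emph{If an arc length $q$ has at most simple poles, then $I_\delta(q)=0$ for every $\delta$.}
\smallskip

On $\PP^1$ the sum is easy to evaluate. Take $D$ with $D(x)=0$, and take $t_\infty=1/x$ and $t_c=x-c$ for $c\in C$. Then $D(t_\infty)=0$ and $D(t_c)=-\delta c$. For these choices, and any $R\in C(x)$,
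\begin{equation}\label{P1}
I_\delta(R\,\dd x^2)=-\sum_{c\in C}\delta c\cdot\Res_c(R\,\dd x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The poles of $q_\lambda$ are $0,1,\lambda,\infty$, and they are simple. By \eqref{P1},
\[ I_\delta(q_\lambda)=-\frac{\delta\lambda}{\lambda(\lambda-1)}. \]
If $\lambda$ is transcendental, then $C$ has a derivation with $\delta\lambda=1$. By Theorem \ref{residue}, $q_\lambda$ is then not an arc length. For the second formulation, write $E$ as $y^2=x(x-1)(x-\lambda)$ and note that $(\dd x/y)^2$ is the pull back of $q_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
Each $I_\delta$ is a linear form on $Q(X,S)$ which vanishes on all arc lengths. By Proposition \ref{KS} these forms span a space of dimension $m(X,S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poles}]
By Theorem \ref{moduli}, applied over $C_0$, some non-zero element of $Q(X,S)$ defined over $C_0$ is not an arc length over $C_0$. After a change of basis over $C_0$, which keeps the coefficients algebraically independent, we may assume that this element is $q_1$. Now divide by $u_1$ and apply Proposition \ref{special}.
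\end{proof}

\begin{example}
Let $P\in C[x]$ have degree $2g+1$ and distinct roots $c_1,\dots,c_{2g+1}$, and let $A\neq0$ have degree at most $g-1$. Then $A^2\dd x^2/P$ has at most simple poles. If the hyperelliptic integral $\int A\,\dd x/\sqrt P$ is an arc length, then \eqref{P1} gives
\[ \sum_j\frac{A(c_j)^2}{P'(c_j)}\,\delta c_j=0\quad\text{for all }\delta. \]
Suppose that $c_1,\dots,c_g$ are algebraically independent over the field generated by the other roots. Then the relation forces $A(c_1)=\dots=A(c_g)=0$, which is impossible. So for such $P$ no choice of $A$ gives an arc length.
\end{example}

\section{A residue formula}

Fix a derivation $\delta$ of $C$. For non-constant $t\in C(X)$, let $\delta_t$ be the unique extension of $\delta$ to $C(X)$ with $\delta_t(t)=0$. We use the same symbols $D$, $\delta_t$, $\frac{\dd}{\dd t}$ for the extensions of these derivations to a finite extension of $C(X)$. One has
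\begin{equation}\label{split}
D=\delta_t+D(t)\,\frac{\dd}{\dd t},
\end{equation}
because both sides are derivations which agree on $C$ and on $t$.

\begin{lemma}\label{basic}
{\rm(1)} Let $\phi\colon Y\to X$ be finite and let $y$ be a point above $p$, with ramification index $e$. Write the completion of $C(Y)$ at $y$ as $C(\!(\tau)\!)$ with $\tau^e=t_p$. If $f\in C(Y)$ has the expansion $\sum f_j\tau^j$, then $\delta_{t_p}(f)=\sum\delta(f_j)\tau^j$.

{\rm(2)} The sum \eqref{defI} is finite and does not depend on $D$. If $q$ has at most a simple pole at $p$, then the term at $p$ does not depend on $t_p$.
\end{lemma}

\begin{proof}
(1) Both sides define derivations $C(Y)\to C(\!(\tau)\!)$ which extend $\delta$ and annihilate $t_p$. They agree on $C(t_p)$, hence on its algebraic extension $C(Y)$.

(2) Let $t$ and $\tilde t$ be local parameters at $p$. By \eqref{split},
\[ D(\tilde t)\,\frac{q}{\dd\tilde t}-D(t)\,\frac{q}{\dd t}=\delta_t(\tilde t)\,\frac{q}{\dd\tilde t}. \]
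By (1), $\delta_t(\tilde t)$ vanishes at $p$. So the right-hand side is regular at $p$ if $q$ has at most a simple pole there. This proves the last assertion.

Fix a non-constant $x\in C(X)$. For almost all $p$ we may therefore use $t_p=x-x(p)$, and for almost all $p$ the form $\bigl(D(x)-\delta(x(p))\bigr)\,q/\dd x$ is regular at $p$. Hence the sum is finite. Another extension of $\delta$ has the form $D+h\frac{\dd}{\dd x}$ with $h\in C(X)$. Using it changes \eqref{defI} by the sum of the residues of $hq/\dd x$, which is zero.
\end{proof}

At a double pole $p$ of $q$, write $q=(\rho_p\,t_p^{-2}+\cdots)\,\dd t_p^2$.

\begin{theorem}\label{residue}
Let $q$ be an arc length on $X$.

{\rm(1)} If $q$ has at most simple poles, then $I_\delta(q)=0$ for every derivation $\delta$ of $C$.

{\rm(2)} Suppose that $q$ has at most double poles, and fix the parameters $t_p$. Then there are finitely many double poles $p_j$ (not necessarily distinct), numbers $n_j\in\QQ$ and elements $c_j\in C^*$ such that for every derivation $\delta$ of $C$
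\[ I_\delta(q)=\sum_j n_j\,\rho_{p_j}\,\frac{\delta c_j}{c_j}. \]
\end{theorem}

\begin{proof}
Part (1) is the case of (2) in which there are no double poles. Let $\phi\colon Y\to X$ be finite with $\phi^*q=\dd z\,\dd w$. We compute the residues of the rational $1$-form
\[ \eta=D(z)\,\dd w \]
on $Y$. Let $y$ be a point of $Y$ with image $p$ and ramification index $e$, and put $t=t_p$. By \eqref{split},
\[ \eta=\delta_t(z)\,\dd w+D(t)\,\frac{\dd z\,\dd w}{\dd t}
       =\delta_t(z)\,\dd w+\phi^*\Bigl(D(t)\,\frac{q}{\dd t}\Bigr), \]
and therefore
\begin{equation}\label{local}
\Res_y\eta=\Res_y\bigl(\delta_t(z)\,\dd w\bigr)+e\,\Res_p\Bigl(D(t)\,\frac{q}{\dd t}\Bigr).
\end{equation}

Expand $z$ and $w$ as Laurent series in $\tau$, where $\tau^e=t$, and let $z_0,w_0\in C$ be the coefficients of $\tau^0$. Since $q\neq0$, neither $z$ nor $w$ is constant. So
\[ z-z_0=c\,\tau^a+\text{higher terms},\qquad w-w_0=\tilde c\,\tau^b+\text{higher terms}, \]
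with $c,\tilde c\in C^*$ and non-zero integers $a,b$, which may be negative. None of these data depends on $\delta$. Comparing the orders of $\dd z\,\dd w$ and $\phi^*q$ at $y$ gives
\[ a+b=e\,(\operatorname{ord}_pq+2). \]
By Lemma \ref{basic}(1), $\delta_t(z)-\delta z_0=(\delta c)\,\tau^a+\text{higher terms}$. The form $(\delta z_0)\,\dd w$ is exact, so it has no residue. Hence
\[ \Res_y\bigl(\delta_t(z)\,\dd w\bigr)
   =\Res_y\bigl(b\,\tilde c\,(\delta c)\,\tau^{a+b-1}+\text{higher terms}\bigr)\,\dd\tau . \]

If $\operatorname{ord}_pq\geq-1$, then $a+b\geq1$ and this residue is zero. If $\operatorname{ord}_pq=-2$, then $a+b=0$. In that case the leading coefficients in $\dd z\,\dd w=\phi^*q$ give $ab\,c\,\tilde c=e^2\rho_p$, and the residue equals $\frac{e^2}{a}\rho_p\frac{\delta c}{c}$.

Now sum \eqref{local} over all $y$. The residues of $\eta$ add up to zero, and the ramification indices above each $p$ add up to $\deg\phi$. We find
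\[ \deg(\phi)\cdot I_\delta(q)=-\sum_y\frac{e_y^2}{a_y}\,\rho_{\phi(y)}\,\frac{\delta c_y}{c_y}, \]
where $y$ runs over the points above the double poles of $q$.
\end{proof}

\section{Two auxiliary results}

\subsection{The Kodaira--Spencer class}
The next result identifies $I_\delta$ with a familiar object from deformation theory. It is not needed for Theorem \ref{main}.

\begin{proposition}\label{KS}
The linear forms $I_\delta$ on $Q(X,S)$, for $\delta$ running over the derivations of $C$, span a space of dimension $m(X,S)$.
\end{proposition}

\begin{proof}
Let $T$ be the tangent sheaf. We use two standard facts.

(a) There is a family of smooth $n$-pointed curves of genus $g$ over a smooth $\Qbar$-scheme $B$ of finite type with the following properties. The map $B\to M_{g,n}$ is surjective with finite fibres, and the Kodaira--Spencer map $T_bB\to H^1(X_b,T(-S_b))$ is bijective for every $b\in B(C)$. One takes for $B$ an \'etale atlas of the moduli stack \cite{DM,Kn}.

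(b) Classes in $H^1(X,T(-S))$ are represented by families $(v_p)_p$ of rational vector fields, with $v_p$ regular at $p$ for almost all $p$. Contracting $v_p$ with $q$ and adding the residues at the points $p$ defines a perfect pairing of this space with $Q(X,S)$. See \cite[Chapter II]{Serre}.

Choose $b\in B(C)$ with fibre $(X,S)$. The field $\Qbar(b)$ has transcendence degree $m=m(X,S)$. A derivation $\delta$ defines a tangent vector $b_\delta\in T_bB$, which sends a regular function $f$ defined over $\Qbar$ to $\delta(f(b))$. The derivations $\Qbar(b)\to C$ form a space of dimension $m$, and all of them extend to $C$. So the vectors $b_\delta$ form a space of dimension $m$.

The first order deformation of $(X,S)$ along $b_\delta$ is its base change by the map $c\mapsto c+\varepsilon\,\delta c$. Its local trivializations are the local extensions of $\delta$ to derivations of $\mathcal O_X$ preserving the ideal of $S$, and its class is given by their differences. At the generic point $D$ is such an extension. At $p$ we may use $\delta_{t_p}$, by Lemma \ref{basic}(1). Up to a sign convention, the Kodaira--Spencer class of $b_\delta$ is thus represented by
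\[ v_p=D-\delta_{t_p}=D(t_p)\,\frac{\dd}{\dd t_p}. \]
Its pairing with $q$ is $I_\delta(q)$. The proposition now follows from (a) and (b).
\end{proof}

\subsection{Specialization}

\begin{proposition}\label{special}
Let $C_0\subseteq C$ be algebraically closed. Let $q_0\neq0$ and $q_1,\dots,q_N$ be quadratic differentials on a curve $X$ over $C_0$, and let $u_1,\dots,u_N\in C$ be algebraically independent over $C_0$. If $q_0+\sum u_jq_j$ is an arc length over $C$, then $q_0$ is an arc length over $C_0$.
\end{proposition}

\begin{proof}
Put $K=C_0(X)$, choose a non-constant $x\in K$ and write $q_j=f_j\,\dd x^2$. There are $z,w$, algebraic over $C(X)$, with
\[ z'w'=f_0+u_1f_1+\dots+u_Nf_N, \]
where the prime denotes $\frac{\dd}{\dd x}$. After adding finitely many further algebraically independent $u_j\in C$, with $f_j=0$, we may assume that $z$ and $w$ are algebraic over $K(u_1,\dots,u_N)$. The $u_j$ are algebraically independent over $K$ and satisfy $u_j'=0$. We use induction on $N$. For $N=0$ there is nothing to prove.

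Let $L$ be the algebraic closure of $K(u_1,\dots,u_{N-1})$ and put $u=u_N$. Embed the algebraic closure of $L(u)$ in the field of Puiseux series in $u$ over $L$. As in Lemma \ref{basic}(1), the derivation acts on these series coefficient by coefficient. Let $z_au^a$ be the lowest term of $z$ with $z_a'\neq0$, and let $w_bu^b$ be the lowest term of $w$ with $w_b'\neq0$. The lowest term of $z'w'$ is then $z_a'w_b'u^{a+b}$. Since $f_0+\sum_{j<N}u_jf_j\neq0$, we get $a+b=0$ and
\[ z_a'w_b'=f_0+u_1f_1+\dots+u_{N-1}f_{N-1},\qquad z_a,w_b\in L . \]
This completes the induction step.
\end{proof}

\section{Existence of arc lengths}

The three constructions below are classical. We include them because each one marks a limit of Theorem \ref{main}.

\subsection{Rational $k^2$}\label{serret}
Let $n>0$ and $k^2=n/(n+1)$. Following Serret \cite{Serret}, define $\beta$ by $\sin\beta=k\sin\varphi$ and consider the curve with polar coordinates
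\[ r=\sqrt n\cos\varphi+\sqrt{n+1}\cos\beta,\qquad\theta=n\varphi-(n+1)\beta . \]
Then $1/r=\sqrt{n+1}\cos\beta-\sqrt n\cos\varphi$, and
\[ \dd r=-kr\sin\varphi\,\frac{\dd\varphi}{\cos\beta},\qquad
   \dd\theta=\sqrt n\,\bigl(\sqrt n\cos\beta-\sqrt{n+1}\cos\varphi\bigr)\frac{\dd\varphi}{\cos\beta}. \]
It follows that $\dd r^2+r^2\dd\theta^2=n\,\dd\varphi^2/\cos^2\beta$, so the arc length is $\sqrt n\,F(\varphi,k)$. For rational $n$ the curve is algebraic. For transcendental $n$ it is not, and by Theorem \ref{main} no algebraic curve can take its place.

\subsection{An additional algebraic term}
Let $\omega$ be a $1$-form on $X$ which is not exact. Choose a non-constant $f\in C(X)$, write $\omega=h\,\dd f/f$ and put $\partial=f\frac{\dd}{\dd f}$. The functions $z=f\,(h-\partial h)$ and $w=-(h+\partial h)/f$ satisfy
\[ \dd z\,\dd w=\bigl(\omega-\dd(\partial h)\bigr)^2 . \]
This is the usual description of a curve by its support function. So every abelian integral becomes an arc length once a suitable algebraic function is added. The added term creates poles of order at least four in $q$, and Theorem \ref{residue} no longer applies.

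\subsection{Curves on the sphere}
(Compare \cite{Rob}.) Let $a,b>0$ with $b^2-a^2=1$. The hyperbola $\zeta(t)=(a\cosh t,\,b\sinh t)$ satisfies $|\zeta'|^2=1+|\zeta|^2$. Its inverse stereographic image is an algebraic curve on the unit sphere, with line element $2|\zeta'|\,|\dd t|/(1+|\zeta|^2)=2\,|\dd t|/|\zeta'|$. For $\sinh t=\cot\varphi$ this becomes
\[ \frac{2\,|\dd\varphi|}{\sqrt{a^2+b^2-a^2\sin^2\varphi}} . \]
Here $k^2=a^2/(2a^2+1)$ takes every value in $(0,\frac12)$. Hence Theorem \ref{main} fails for curves in $\RR^3$.

\section{Sums of logarithms}

Euler \cite{Eu} expected that the arc length of an algebraic curve is never a logarithm. For a single logarithm this is not so, even for real curves. We claim no novelty for the following example.

\begin{example}
Let $a=2+\sqrt3$, and consider
\[ \alpha=\frac{2(a^2-1)\,x\,(x+ia)}{(x+i)^2(x-ia)^3}\,\dd x . \]
Its poles are $-i$ and $ia$. The residue at $-i$ is a multiple of $a^2-4a+1=0$, so both residues vanish and $\alpha=\dd z$ with $z\in\CC(x)$. For real $x>0$ one finds $|\dd z|=\dd\log\frac{x^2+1}{x^2+a^2}$. Thus $x\mapsto z(x)\in\CC=\RR^2$ is a real rational curve with a logarithmic arc length.
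\end{example}

For three logarithms there is an obstruction. The hypothesis below is satisfied, for instance, by $(r_1,r_2,r_3)=(1,\,2^{1/7},\,2^{3/7})$.

\begin{theorem}
Let $r_1,r_2,r_3$ be algebraic numbers such that the six products $r_ir_j$, $i\leq j$, are linearly independent over $\QQ$. Let $\lambda\in C\setminus\{0,1\}$. If
\[ r_1\log x+r_2\log(x-1)+r_3\log(x-\lambda) \]
is an arc length, then $\lambda$ is algebraic over $\QQ$.
\end{theorem}

\begin{proof}
The differential $q=\bigl(\frac{r_1}{x}+\frac{r_2}{x-1}+\frac{r_3}{x-\lambda}\bigr)^2\dd x^2$ has double poles at $0,1,\lambda,\infty$ and no other poles. The numbers $\rho_p$ are $r_1^2$, $r_2^2$, $r_3^2$ and $(r_1+r_2+r_3)^2$. Let $W$ be their span over $\QQ$. The hypothesis implies $r_1r_3\notin W$, as one sees by looking first at the coefficient of $r_1r_2$. By \eqref{P1} and Theorem \ref{residue}(2) there are $\mu_j\in W$ and $c_j\in C^*$ such that for all $\delta$
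\begin{equation}\label{logs}
2r_1r_3\,\frac{\delta\lambda}{\lambda}+2r_2r_3\,\frac{\delta\lambda}{\lambda-1}=\sum_j\mu_j\,\frac{\delta c_j}{c_j}.
\end{equation}

We conclude with the residue argument of \cite{Ax,Ros}. Assume that $\lambda$ is transcendental. Choose an algebraically closed subfield $C_0\subseteq C$ such that $\lambda\notin C_0$ and all $c_j$ are algebraic over $C_0(\lambda)$. Then $\lambda$ and the $c_j$ generate a function field $M$ of one variable over $C_0$. Take for $\delta$ an extension to $C$ of the derivation $\frac{\dd}{\dd\lambda}$ of $M$. Multiplied by $\dd\lambda$, equation \eqref{logs} is an identity between $1$-forms of $M/C_0$. Its residue at a place $v$ with $v(\lambda)>0$ gives
\[ 2r_1r_3\,v(\lambda)=\sum_j\mu_j\,v(c_j)\in W, \]
a contradiction.
\end{proof}

\section{Algebraic floating bodies}

A planar body which floats in equilibrium in every position, as in Ulam's problem, has the property that boundary arcs of a certain fixed length $\sigma$ span chords of constant length \cite{Au}. Closed curves with this property are known as bicycle curves \cite{Tab}. Non-circular examples built from Weierstrass functions were found by Wegner \cite{We}. For algebraic curves the question leads back to Legendre's problem.

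We need the following result of Noordman, van der Put and Top \cite[Theorem 2.1 and Remark 2.3]{NPT}. \emph{Let $K$ be a function field of one variable over $\CC$ with a non-zero $\CC$-linear derivation. Suppose that $K$ has infinitely many $\CC$-linear differential embeddings into some differential field of finite transcendence degree over $\CC$. Then there is a non-constant $f\in K$ with}
\begin{equation}\label{types}
f'=1,\qquad\text{or}\qquad f'=cf,\qquad\text{or}\qquad(f')^2=f^3+af+b,
\end{equation}
\emph{where $a,b,c\in\CC$, $c\neq0$ and $4a^3+27b^2\neq0$.}

\begin{proposition}
Let $\gamma\colon\RR\to\RR^2$ be a real analytic curve of unit speed and least period $\ell$, whose image lies in an algebraic curve. Suppose that $|\gamma(s+\sigma)-\gamma(s)|$ is constant, with $\sigma/\ell$ irrational. Then the coordinates of $\gamma$ are algebraic functions of $e^{cs}$ for some $c\in\CC^*$, or of the Weierstrass function $\wp(s)$ of a lattice with algebraic $j$-invariant.
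\end{proposition}

\begin{proof}
Let $M$ be the differential field of $\ell$-periodic functions which are meromorphic near $\RR$. Write $\gamma=(x_1,x_2)$ and let $P$ be an irreducible complex polynomial with $P(x_1,x_2)=0$. The derivative of this equation, together with $(x_1')^2+(x_2')^2=1$, shows that $x_1'$ and $x_2'$ are algebraic over $\CC(x_1,x_2)$. Hence $K=\CC(x_1,x_2,x_1',x_2')$ and its algebraic closure $L$ in $M$ are differential fields of transcendence degree one.

The shift $\Sigma\colon f(s)\mapsto f(s+\sigma)$ is a differential automorphism of $M$. The point $(\Sigma x_1,\Sigma x_2)$ lies on the curve $P=0$. It also lies on a circle with centre $(x_1,x_2)$ and constant radius, and this radius is non-zero since $\sigma$ is not a period. The two curves are irreducible, and they are distinct because the centre is not constant. So their intersection is finite. It follows that $\Sigma x_1,\Sigma x_2\in L$, and hence $\Sigma(L)\subseteq L$.

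Since $\sigma/\ell$ is irrational, the embeddings $\Sigma^n\colon K\to L$, $n\geq0$, are distinct. Therefore $K$ contains an $f$ as in \eqref{types}, and $K$ is algebraic over $\CC(f)$. The first case is impossible because $f$ is periodic. In the second case $f$ is a multiple of $e^{cs}$. In the third case $f=4\wp(s+s_0)$ for some lattice and some $s_0$, and this is algebraic over $\CC(\wp(s))$. Moreover
\[ \dd x_1^2+\dd x_2^2=\frac{\dd f^2}{f^3+af+b}, \]
so the $j$-invariant is algebraic by Theorem \ref{main}.
\end{proof}

\end{document}
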